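\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A priori estimates up to the critical hyperbola]{A priori estimates up to the critical hyperbola for elliptic systems in arbitrary smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $-\Delta u=f(v)$, $-\Delta v=g(u)$ in an arbitrary bounded smooth domain of $\R^N$, $N\ge3$. We prove that the Pohozaev functional of every nonnegative solution is bounded above by terms of lower order. This replaces the moving plane method, and removes the convexity of the domain from the Pohozaev approach to a priori bounds.

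We deduce $L^\infty$ bounds for general subcritical nonlinearities. We also obtain them for $f(s)=s^p/\ln^\alpha(e+s)$, $g(s)=s^q/\ln^\beta(e+s)$, with $(p,q)$ anywhere on the critical hyperbola, whenever $\frac{\alpha}{p+1}+\frac{\beta}{q+1}>0$. For this system the bounds were known in convex domains for $\alpha,\beta>\frac2{N-2}$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results.}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain of class $C^\infty$, of any shape. This paper concerns uniform $L^\infty$ bounds for the weak solutions $u,v\in C^1(\overline\Omega)$ of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=f(v),\quad -\Delta v=g(u)&\text{in }\Omega,\\
u\ge0,\quad v\ge0&\text{in }\Omega,\\
u=v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where
\begin{itemize}
\item[$H_1)$] $f,g:[0,\infty)\to[0,\infty)$ are continuous, and nondecreasing on $[s_0,\infty)$ for some $s_0\ge1$;
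\item[$H_2)$] $f(s)\ge c_0s^{p_0}-C_0$ and $g(s)\ge c_0s^{q_0}-C_0$ for all $s\ge0$, with positive constants such that $p_0q_0>1$.
\end{itemize}
We write $F,G$ for the primitives of $f,g$ that vanish at $0$. Solutions belong to $W^{2,r}(\Omega)$ for all $r<\infty$, and $\int_\Omega vf(v)=\int_\Omega ug(u)$. For this system the role of the Sobolev exponent is played by the critical hyperbola
\begin{equation}\label{hyp}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N,\qquad p,q>0 .
\end{equation}

\medskip
For a single equation there are two classical routes to a priori bounds. Gidas and Spruck \cite{GS} rescale the solutions and apply Liouville theorems. De Figueiredo, Lions and Nussbaum \cite{FLN} bound the solutions near the boundary by moving planes and then use the Pohozaev identity. In nonconvex domains they first apply a Kelvin transform.

The second route reaches nonlinearities that are closer to the critical power than any subcritical power. Castro and Pardo \cite{CP} treated $u^{\frac{N+2}{N-2}}/\ln^\alpha(e+u)$ for $\alpha>\frac2{N-2}$. Damascelli and Pardo \cite{DP} proved the corresponding result for the $m$-Laplacian in convex domains, for $\alpha>\frac m{N-m}$. Finer tools now exist for one equation with critical growth, such as the Harnack inequality of Zhang \cite{Zh}.

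Both routes have been followed for \eqref{P}. The first depends on the Lane--Emden conjecture, established by Souplet \cite{So} for $N\le4$ and recently by OpenAI \cite{O} in all dimensions. Together with the half-space theorem of Chen, Lin and Zou \cite{CLZ}, it gives bounds when $f,g$ behave like superlinear powers strictly below \eqref{hyp}. See Quittner and Souplet \cite{QS} for rescaling with regularly varying nonlinearities. On the hyperbola this route is closed, because the limit system has positive solutions \cite{Li}.

The second route was taken by Cl\'ement, de Figueiredo and Mitidieri \cite{CFM} for subcritical nonlinearities. Mavinga and Pardo \cite{MP} used it for the almost critical system
\begin{equation}\label{model}
-\Delta u=\frac{v^p}{\ln^\alpha(e+v)},\qquad -\Delta v=\frac{u^q}{\ln^\beta(e+u)},
\end{equation}
with $p,q>1$ satisfying \eqref{hyp} and $\alpha,\beta>\frac2{N-2}$. Both papers assume that $\Omega$ is convex. The Kelvin transform does not remove this assumption. It is compatible with moving planes only if $p,q\le\frac{N+2}{N-2}$, and on \eqref{hyp} this forces $p=q$.

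\medskip
Our purpose is to remove both restrictions, the convexity of the domain and the threshold $\frac2{N-2}$. We use neither moving planes nor Liouville theorems.

The first result has no upper growth condition. Put
\[
\sigma=\frac1{N+1},\qquad \tilde f(t)=1+\int_{s_0}^{\max\{t,s_0\}}s^{-\sigma}\,df(s),
\]
and define $\tilde g$ in the same way. Since $f(t)\to\infty$, we have $\tilde f(t)=o(f(t))$ as $t\to\infty$.

\begin{theorem}[Pohozaev inequality]\label{T1}
Assume $H_1)$ and $H_2)$. There is $C=C(\Omega,f,g)$ such that every solution of \eqref{P} satisfies
\begin{multline}\label{PI}
N\int_\Omega\big(F(v)+G(u)\big)-(N-2)\int_\Omega vf(v)\\
\le C\int_\Omega\big((1+v)\tilde f(v)+(1+u)\tilde g(u)\big).
\end{multline}
\end{theorem}

\begin{remark}
The left side of \eqref{PI} equals $\int_{\partial\Omega}u_\nu v_\nu\,x\cdot\nu$, the term that moving planes control in convex domains. We estimate it by combining two variations. One is a dilation in the direction normal to $\partial\Omega$. The other slides the chords of the superlevel sets of $u$ and $v$ in the remaining directions.

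The second variation is the infinitesimal form of continuous Steiner symmetrization \cite{Br}, and the monotonicity behind Lemma \ref{L3} is the one used for interaction energies in \cite{CHVY}. To our knowledge a localized inequality of this type in $\R^N$ also underlies \cite{O}, and we claim no originality for the mechanism away from the boundary. Our contribution is to make it work up to a curved boundary, with errors small enough for almost critical problems.
\end{remark}

\begin{theorem}[Subcritical case]\label{T2}
Assume $H_1)$, $H_2)$ and, for some $(p,q)$ satisfying \eqref{hyp},
\begin{itemize}
\item[$H_3)$] $\displaystyle\limsup_{s\to\infty}\frac{sf(s)}{F(s)}<p+1,\qquad\limsup_{s\to\infty}\frac{sg(s)}{G(s)}<q+1$.
\end{itemize}
Then $\|u\|_\infty+\|v\|_\infty\le C(\Omega,f,g)$ for every solution of \eqref{P}.
\end{theorem}

Here $f$ and $g$ need not be asymptotic to powers, nor regularly varying. The next theorem is our main result.

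\begin{theorem}[Almost critical case]\label{T3}
Let $(p,q)$ satisfy \eqref{hyp}. Assume $H_1)$ and
\begin{itemize}
\item[$H_3')$] there are real numbers $\alpha,\beta$ with $\dfrac\alpha{p+1}+\dfrac\beta{q+1}>0$ such that, as $s\to\infty$,
\[
\frac{sf(s)}{F(s)}=p+1-\frac{\alpha+o(1)}{\ln s},\qquad
\frac{sg(s)}{G(s)}=q+1-\frac{\beta+o(1)}{\ln s}.
\]
\end{itemize}
Then $\|u\|_\infty+\|v\|_\infty\le C(\Omega,f,g)$ for every solution of \eqref{P}.
\end{theorem}

\begin{remark}\label{R2}
Integrating $H_3')$ gives
\begin{equation}\label{asy}
f(s)=s^p(\ln s)^{-\alpha+o(1)},\qquad g(s)=s^q(\ln s)^{-\beta+o(1)}.
\end{equation}
Hence $H_2)$ holds for all $p_0<p$ and $q_0<q$ close to $p$ and $q$. One of $\alpha,\beta$ may be negative, and one of $p,q$ may be less than $1$.

The proofs give the same bound for any locally bounded family of pairs $(f,g)$ that satisfies $H_1)$, $H_2)$ and $H_3)$ or $H_3')$ uniformly. In this form the strict inequality in $H_3')$ cannot be relaxed. Indeed, let $N\ge4$, let $\Omega$ be a ball and let $f=g=s^{\frac{N+2}{N-2}}+\eps s$. Then $\alpha=\beta=0$, and the solutions $u=v$ of Brezis and Nirenberg \cite{BN} are unbounded as $\eps\to0$. We do not treat corrections weaker than every power of the logarithm.
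\end{remark}

As usual, the bounds lead to existence. For \eqref{model}, a mountain pass solution was found by a dual method in \cite{CPP}.

\begin{theorem}\label{T4}
In addition to the hypotheses of Theorem \ref{T2} or Theorem \ref{T3}, assume
\begin{itemize}
\item[$H_0)$] $f(s)\le Cs^{p_1}$ and $g(s)\le Cs^{q_1}$ on $[0,1]$, with $p_1,q_1>0$ and $p_1q_1>1$.
\end{itemize}
Then \eqref{P} has a solution with $u,v>0$ in $\Omega$.
\end{theorem}

Section 2 collects the auxiliary results. Section 3 contains the proofs of Theorems \ref{T1}--\ref{T3} and an example. Theorem \ref{T4} is proved in Section 4.

\section{Preliminaries}

Constants $c,C>0$ never depend on the solution, and $a\asymp b$ means $cb\le a\le Cb$. Each statement about $v$ and $g(u)$ has a symmetric version about $u$ and $f(v)$, which we use without further comment.

\subsection{The Green function.}
Fix $d\in C^\infty(\R^N)$ that is positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ in $\overline\Omega$ near $\partial\Omega$. Choose $d_0>0$ so small that, on $\{x\in\Omega:d\le4d_0\}$, the function $d$ is the distance and $4d_0|D^2d|\le1$.

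For $x,y\in\Omega$ we always write $z=x-y$ and $Q=|z|^2+4d(x)d(y)$. Then $Q^{1/2}\asymp|z|+d(x)\asymp|z|+d(y)$. The Green function $\cG$ of $\Omega$ satisfies (see \cite{GW,Z})
\begin{equation}\label{G}
\cG(x,y)\asymp|z|^{2-N}\frac{d(x)d(y)}{Q},\qquad|\nabla_x\cG(x,y)|\le C|z|^{1-N}.
\end{equation}
In particular $\cG(x,y)\le C\min\{d(x),d(y)\}\,|z|^{1-N}$.

Let $c_N|z|^{2-N}$ be the fundamental solution. Set
\[
\gamma(\rho,\tau)=c_N\big[\rho^{1-N/2}-(\rho+4\tau)^{1-N/2}\big],\qquad
\Gamma(x,y)=\gamma\big(|z|^2,d(x)d(y)\big).
\]
For a half-space, $\Gamma$ would be exactly the Green function. Direct computation gives $\Gamma\asymp\cG$, $\gamma_\rho<0$ and
\begin{equation}\label{euler}
2\rho\gamma_\rho+2\tau\gamma_\tau=(2-N)\gamma,\qquad|\rho\gamma_\rho|+|\tau\gamma_\tau|\le C\gamma .
\end{equation}
Thus $\ln\gamma$ is a Lipschitz function of $(\ln\rho,\ln\tau)$. So is $\ln(-\gamma_\rho)$, because $-\gamma_\rho$ has the same form as $\gamma$ with $N+2$ in place of $N$.

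\begin{lemma}\label{L1}
The difference $R=\cG-\Gamma$ satisfies
\[
|R(x,y)|+d(x)|\nabla_xR(x,y)|\le C|z|\,\cG(x,y).
\]
\end{lemma}

\begin{proof}
Fix $y$. The function $R(\cdot,y)$ vanishes on $\partial\Omega$, and it is the sum of $c_NQ^{1-N/2}$ and a harmonic function. We have $z\cdot\nabla d(x)=d(x)-d(y)+O(|z|^2)$ and $|\nabla d(x)|^2=1+O(d(x))$. Therefore
\[
|\nabla_xQ|^2=4Q+O(d(y)Q),\qquad\Delta_xQ=2N+O(d(y)).
\]
It follows that
\[
|\Delta_xR|=CQ^{-1-N/2}\,\big|Q\Delta_xQ-\tfrac N2|\nabla_xQ|^2\big|\le Cd(y)Q^{-N/2},
\]
and so
\[
|R(x,y)|\le Cd(y)\int_\Omega\cG(x,w)\big(|w-y|+d(y)\big)^{-N}dw .
\]

Put $r=|z|+d(y)$. For $|w-x|\le r/2$ the integrand is at most $Cd(x)|w-x|^{1-N}r^{-N}$. For $|w-x|>r/2$ we use $\cG(x,w)\le Cd(x)d(w)|w-x|^{-N}$ and $d(w)\le C(|w-y|+d(y))$; the integrand is then at most $Cd(x)|w-x|^{-N}|w-y|^{1-N}$. Each region contributes at most $Cd(x)r^{1-N}$. Hence
\[
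|R(x,y)|\le Cd(x)d(y)r^{1-N}.
\]

On the ball with centre $x$ and radius $\frac12\operatorname{dist}(x,\partial\Omega)$, the quantities $d$ and $r$ are comparable to their values at $x$. The interior gradient estimate therefore gives the same bound for $d(x)|\nabla_xR|$. Finally, $d(x)d(y)r^{1-N}\le C|z|\cG$ by \eqref{G}, since $N\ge3$.
\end{proof}

\subsection{Consequences of superlinearity.}
The arguments in the next lemma are standard; compare \cite{AS} for (i) and \cite{He} for (iii).

\begin{lemma}\label{L2}
Assume $H_1)$ and $H_2)$. There are $r_0,C>0$, depending only on $\Omega$ and the constants in $H_2)$, such that every solution of \eqref{P} satisfies the following for all $x\in\Omega$.
\begin{itemize}
\item[(i)] For $0<r\le r_0$,
\[
\int_{|y-x|>r}\cG(x,y)g(u(y))\,dy\le Cr^{-\frac{2(q_0+1)}{p_0q_0-1}}.
\]
\item[(ii)] $\int_\Omega g(u)\,d\le C$, $\ \int_\Omega v\le C$, and $\int_{\{d=t\}}v\,dS\le C$ for $0<t\le3d_0$.
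\item[(iii)] $\int_\Omega|z|\,\cG(x,y)g(u(y))\,dy\le C(1+v(x))^{1-\sigma}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r\le r_0$, the set $\Omega\cap B(x,r/2)$ contains a ball $B'$ of radius $cr$ on which $d\ge cr$. Let $a=1+\inf_{B'}u$ and $b=1+\inf_{B'}v$. Since $\cG\ge cr^{2-N}$ on $B'\times B'$, hypothesis $H_2)$ gives $b^{p_0}\le Cr^{-2}a$ and $a^{q_0}\le Cr^{-2}b$. Hence $b^{p_0q_0-1}\le Cr^{-2(q_0+1)}$. By \eqref{G}, $\cG(x,y)\le C\cG(x',y)$ for $x'\in B'$ and $|y-x|>r$. This proves (i).

For $r=r_0$ we have $\cG(x',y)\ge c\,d(y)$ for all $x'\in B'$ and $y\in\Omega$. This gives the first bound in (ii). The second follows from $\cG\le Cd(y)|z|^{1-N}$. Testing the equation for $v$ with $\min\{d,t\}$ gives
\[
\int_{\{d=t\}}v\,dS=\int_\Omega g(u)\min\{d,t\}+\int_{\{d<t\}}v\,\Delta d,
\]
and the third bound follows.

Splitting the integral in (iii) at $|z|=\delta$, we bound it by $\delta v(x)+C\delta^{2-N}$. Take $\delta=(1+v(x))^{-1/(N-1)}$.
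\end{proof}

\subsection{An inequality for pairs of segments.}
For a bounded segment $I$ with length $|I|$, centre $c_I$ and endpoints $a_I,a_I'$, let $l_I$ be the length measure on $I$, and set
\[
\Lambda_I=l_I-\tfrac{|I|}2\big(\delta_{a_I}+\delta_{a_I'}\big).
\]

\begin{lemma}\label{L3}
Let $k\in C^1(\R)$ be even and nonincreasing on $(0,\infty)$, and let $I,J\subset\R$ be bounded intervals. Then
\[
\iint k(s-t)\,\big(d\Lambda_I(s)\,dl_J(t)+dl_I(s)\,d\Lambda_J(t)\big)\le-\int_I\int_J(s-t)k'(s-t)\,dt\,ds .
\]
\end{lemma}

\begin{proof}
We have $\int h\,d\Lambda_I=-\int_I(s-c_I)h'(s)\,ds$. So the left side equals the right side plus $mW'(m)$, where $m=c_I-c_J$ and
\[
W(m)=\int_{-|I|/2}^{|I|/2}\int_{-|J|/2}^{|J|/2}k(m+s-t)\,dt\,ds .
\]
The function $W$ is the convolution of three even functions that are nonincreasing on $(0,\infty)$, so it has the same two properties. Hence $mW'(m)\le0$.
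\end{proof}

\subsection{Pohozaev's identity for systems.}
Let $X\in C^1(\overline\Omega;\R^N)$. Multiplying the two equations by $X\cdot\nabla v$ and $X\cdot\nabla u$ gives the Rellich--Pohozaev identity (see \cite{Mi})
\begin{multline}\label{poh}
\int_\Omega\big(F(v)+G(u)-\nabla u\cdot\nabla v\big)\operatorname{div}X
+\int_\Omega\nabla u\cdot(DX+DX^T)\nabla v\\
=\int_{\partial\Omega}u_\nu v_\nu\,X\cdot\nu\,dS .
\end{multline}
Here $\nu$ is the outer normal. Note that $u_\nu v_\nu\ge0$.

\subsection{Riesz potentials on dyadic annuli.}
Let $A_j=\{2^j\le|x-x_0|<2^{j+1}\}$ for $j\in\mathbb Z$. If $1<m<n<\infty$ and $\frac1n=\frac1m-\frac\theta N$, then
\begin{equation}\label{HLS}
\big\||\cdot|^{\theta-N}*h\big\|_{L^n(A_j)}\le C\sum_{i\in\mathbb Z}2^{-c|i-j|}\|h\|_{L^m(A_i)} .
\end{equation}
For $|i-j|\le1$ this is the Hardy--Littlewood--Sobolev inequality. For the other terms the kernel is at most $C2^{(\theta-N)\max\{i,j\}}$, and H\"older's inequality gives the bound with $c=N\min\{\frac1n,1-\frac1m\}$.

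\section{Proofs of Theorems \ref{T1}--\ref{T3}}

\begin{proof}[Proof of Theorem \ref{T1}]
Denote by $\cR$ the integral on the right side of \eqref{PI}.

\medskip
\emph{Step 1 - Reduction to the kernel $\Gamma$.}

Put
\[
f_0(t)=\int_{s_0}^\infty\mathbf 1_{\{t>s\}}\,df(s),\qquad F_0(t)=\int_{s_0}^\infty(t-s)_+\,df(s),
\]
and define $g_0,G_0$ likewise. Then $F_0'=f_0$, $\ 0\le f-f_0\le C$ and $F(t)\le F_0(t)+Ct$. The functions
\[
\varphi=f_0(v),\qquad\psi=g_0(u),\qquad P=F_0(v)+G_0(u)
\]
have compact support in $\Omega$, and $\int_\Omega(1+v)^{1-\sigma}\varphi\le\cR$. By Lemma \ref{L1} and Lemma \ref{L2}(iii),
\begin{equation}\label{w}
v=\int_\Omega\Gamma(\cdot,y)\psi(y)\,dy+w,\qquad|w|+d\,|\nabla w|\le C(1+v)^{1-\sigma}.
\end{equation}

Let $d\mu=\varphi(x)\psi(y)\,dx\,dy$. Then
\[
\iint|z|\,\Gamma\,d\mu\le C\cR,\qquad\iint\Gamma\,d\mu\le\int_\Omega vf(v)+C\cR .
\]
It therefore suffices to prove
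\begin{equation}\label{goal}
N\int_\Omega P\le(N-2)\iint\Gamma\,d\mu+C\cR .
\end{equation}
Unless other arguments are shown, $\gamma$ and its derivatives are evaluated at $(\rho,\tau)=(|z|^2,d(x)d(y))$.

\medskip
\emph{Step 2 - A dilation normal to the boundary.}

Take a smooth $\theta_1:\R\to[0,1]$ with $\theta_1=0$ for $t\le d_0$ and $\theta_1=1$ for $t\ge2d_0$. Take a smooth $\theta_2\ge1$, equal to $1$ outside $(2d_0,3d_0)$, such that $\int_0^{3d_0}(1-\theta_1\theta_2)=0$. Set
\[
\chi(t)=\int_0^t(1-\theta_1\theta_2),\qquad X=\chi(d)\nabla d .
\]
Then $\chi(t)=t$ on $[0,d_0]$, $\ \chi=0$ on $[3d_0,\infty)$, and $0\le\chi\le2d_0$ on $[0,\infty)$. In particular $|X|\le Cd$.

Integrating by parts and using \eqref{w}, we find
\begin{align*}
\int_\Omega P\operatorname{div}X&=-\int_\Omega\big(\varphi\,X\cdot\nabla v+\psi\,X\cdot\nabla u\big)\\
&=-\iint\big(X(x)\cdot\nabla_x\Gamma+X(y)\cdot\nabla_y\Gamma\big)\,d\mu+O(\cR).
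\end{align*}
The last integrand equals
\[
2\gamma_\rho\,z\cdot\big(X(x)-X(y)\big)+\tau\gamma_\tau\Big(\frac{\chi(d(x))}{d(x)}+\frac{\chi(d(y))}{d(y)}\Big).
\]
The last bracket is $2$ when $d(x),d(y)\le d_0$. Otherwise $Q\ge c$, so that $\tau\gamma_\tau\le C\tau\le C|z|\Gamma$. Also $X(x)-X(y)=DX(x)z+O(|z|^2)$. Hence
\begin{equation}\label{vir}
\int_\Omega P\operatorname{div}X=-\iint\big(2\gamma_\rho\,z\cdot DX(x)z+2\tau\gamma_\tau\big)\,d\mu+O(\cR).
\end{equation}

Let $B=\mathrm{Id}-DX$. We shall prove
\begin{equation}\label{ste}
\int_\Omega P\operatorname{tr}B\le-2\iint\gamma_\rho\;z\cdot B(x)z\,d\mu+C\cR .
\end{equation}
The sum of \eqref{vir} and \eqref{ste} is \eqref{goal}, by \eqref{euler}.

\medskip
\emph{Step 3 - Decomposition of $B$.}

On $\{d\le4d_0\}$ put $n=\nabla d$ and
\[
B_1=\mathrm{Id}-n\otimes n-\chi(d)D^2d,\qquad B_2=B_1+\theta_2(d)\,n\otimes n .
\]
Elsewhere put $B_2=\mathrm{Id}$. Then $B_1n=0$, the matrix $B_1$ is positive definite on $n^\perp$, and $B_2$ is smooth and positive definite. Moreover
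\[
B=(1-\theta_1(d))B_1+\theta_1(d)B_2 .
\]

We localize the two terms by partitions of unity subordinate to finitely many smooth charts $\Theta:\cQ\to\overline\Omega$. Each chart comes with a sphere of directions $S$ and a part $\partial'\cQ$ of its boundary.
\begin{itemize}
\item For the first term we use \emph{boundary charts}. Here $\cQ=[-1,1]^{N-1}\times[0,3d_0]$ and $\Theta$ gives normal coordinates, so that $d(\Theta(\xi))=\xi_N$. We put $S=S^{N-2}\times\{0\}$, and $\partial'\cQ$ is the union of the closed faces other than $\{\xi_N=0\}$.
\item For the second term we use \emph{interior charts}. Here $\cQ\subset\Omega$ is a closed cube, $\Theta$ is the identity, $S=S^{N-1}$ and $\partial'\cQ=\partial\cQ$.
\end{itemize}

Every positive definite $k\times k$ matrix $M$ can be written as
\[
M=C_k\int_{S^{k-1}}\frac{\omega\otimes\omega}{(\det M)^{1/2}\,(\omega\cdot M^{-1}\omega)^{(k+2)/2}}\,d\omega .
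\]
This is the formula for the covariance of a Gaussian, in polar coordinates. Apply it in each chart, with $k=N-1$ or $k=N$. We find that $B$ is a finite sum of terms
\[
\int_Sb(x,\omega)\,Y\otimes Y\,d\omega,\qquad Y=Y(x,\omega)=\frac{D\Theta\,\omega}{|D\Theta\,\omega|}.
\]
Here $b\ge0$ is Lipschitz. In the coordinates $\xi$ its support stays at distance at least $4\delta_0$ from $\partial'\cQ$, for a fixed $\delta_0>0$.

Thus \eqref{ste} follows if, in each chart, we find numbers $\cR_\omega$ such that
\begin{equation}\label{one}
\int_\Omega bP\le-2\iint b(x)\,\gamma_\rho\,(z\cdot Y(x))^2\,d\mu+C\cR_\omega,
\qquad\int_S\cR_\omega\,d\omega\le C\cR .
\end{equation}

\medskip
\emph{Step 4 - The inequality in one direction.}

Fix a chart and $\omega\in S$. We regard $u,v,b,\varphi,\psi$ as functions on $\cQ$, and we write $x=\Theta(\xi)$, $y=\Theta(\eta)$. Put $j=|\det D\Theta|$ and $\hat\Gamma(\xi,\eta)=j(\xi)j(\eta)\Gamma(x,y)$.

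A \emph{chord of $v$} of level $s>s_0$ is a connected component $I$ of $\{v>s\}\cap\ell\cap\cQ$, where $\ell$ is a line parallel to $\omega$. At each endpoint of $I$, either $v=s$ or the point lies on $\partial'\cQ$.

Let $d\nu_f(I)$ denote summation over the components, followed by integration in $\ell$ (with Lebesgue measure on $\omega^\perp$) and in $df(s)$. The endpoints of the chord through a given point depend measurably on the point, the level and the direction. Fubini's theorem gives, for bounded measurable $h$,
\begin{equation}\label{fub}
\int d\nu_f\int_Ih=\int_\cQ h\varphi,\qquad\int d\nu_f\int_Ih\,(v-s)=\int_\cQ hF_0(v).
\end{equation}
Chords $J$ of $u$ and the measure $\nu_g$ are defined in the same way. Set
\[
\cR_\omega=\cR+\int|I|\Big(\int_Iv\Big)d\nu_f+\int|J|\Big(\int_Ju\Big)d\nu_g .
\]

We shall use the following observation. Suppose that functions $h_I\ge0$ satisfy
\[
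h_I\le C|I|v+C(1+v)^{1-\sigma}
\]
on $I$ and at the endpoints where $v=s$, and that $h_I\le C$ at any other endpoint. The endpoints have total mass $|I|$ for the variation measure $|\Lambda_I|$, and $v\ge s$ on $I$. Therefore
\begin{equation}\label{obs}
\int d\nu_f\int h_I\,d|\Lambda_I|\le C\int d\nu_f\int_I\big(|I|v+(1+v)^{1-\sigma}\big)\le C\cR_\omega .
\end{equation}

Define the weight $b_I=b(c_I)$ if $|I|\le\delta_0$, and $b_I=0$ otherwise. Then $|b-b_I|\le C|I|$ on $I$. If $b_I\ne0$, the chord is at distance at least $3\delta_0$ from $\partial'\cQ$. In that case $v=s$ at both endpoints, so $\int v\,d\Lambda_I=\int_I(v-s)$. By \eqref{fub} and \eqref{obs},
\[
\int_\Omega bF_0(v)\,dx=\int d\nu_f\int_Ibj\,(v-s)=\int b_I\Big(\int jv\,d\Lambda_I\Big)d\nu_f+O(\cR_\omega).
\]
On the closure of a chord with $b_I\neq0$, formula \eqref{w} gives
\[
jv=\int_\cQ\hat\Gamma(\cdot,\eta)\psi(\eta)\,d\eta+O\big((1+v)^{1-\sigma}\big).
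\]
Indeed, the part of $\psi$ outside $\Theta(\cQ)$ lies at a fixed distance from the chord, and so it contributes at most $C\int\psi\,d\le C$. Treating $G_0(u)$ in the same way, we obtain
\begin{equation}\label{pairs}
\int_\Omega bP=\iint\Sigma(I,J)\,d\nu_f\,d\nu_g+O(\cR_\omega),
\end{equation}
where
\[
\Sigma(I,J)=\iint\hat\Gamma\,\big(b_I\,d\Lambda_I\,dl_J+b_J\,dl_I\,d\Lambda_J\big).
\]

Pairs of chords on the same line form a null set. Fix a pair on different lines with $b_I+b_J>0$. Let $c_*$ and $b_*$ be the centre and the weight of the \emph{shorter} chord, and let $A=D\Theta(c_*)$. For $\xi\in\bar I$ and $\eta\in\bar J$ put
\[
\epsilon_I=|I|+|\xi-\eta|,\qquad\epsilon_J=|J|+|\xi-\eta|,\qquad\epsilon=\min\{\epsilon_I,\epsilon_J\}.
\]
Then
\[
|\xi-c_*|+|\eta-c_*|\le\epsilon,\qquad|b_I-b_*|\le C\epsilon_I,\qquad|b_J-b_*|\le C\epsilon_J .
\]

In a boundary chart $d(x)d(y)$ is constant on $I\times J$, and we call this constant $\tau_*$. In an interior chart we put $\tau_*=d(c_*)^2$. In both cases
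\[
d(x)d(y)=\tau_*(1+O(\epsilon))\asymp\tau_*,\qquad z=A(\xi-\eta)+O(\epsilon|\xi-\eta|),\qquad|z|\asymp|\xi-\eta| .
\]
By the Lipschitz property of $\ln\gamma$, the frozen kernel
\[
\Gamma_*=j(c_*)^2\,\gamma\big(|A(\xi-\eta)|^2,\tau_*\big)
\]
satisfies $\Gamma_*=\hat\Gamma\,(1+O(\epsilon))$. Hence
\[
\Sigma(I,J)\le b_*\iint\Gamma_*\,\big(d\Lambda_I\,dl_J+dl_I\,d\Lambda_J\big)+C\,\mathrm{Err}(I,J),
\]
where
\[
\mathrm{Err}(I,J)=\iint\hat\Gamma\,\big(\epsilon_I\,d|\Lambda_I|\,dl_J+\epsilon_J\,dl_I\,d|\Lambda_J|\big).
\]

Parametrize the two lines by arc length $t,t'$, with origins chosen so that
\[
|A(\xi-\eta)|^2=h^2+|A\omega|^2(t-t')^2,\qquad h>0 .
\]
Then $\Gamma_*$ is an even function of $t-t'$ that decreases in $|t-t'|$. Lemma \ref{L3} bounds the main term above by
\[
-2b_*\,j(c_*)^2\int_I\int_J\gamma_\rho\big(|A(\xi-\eta)|^2,\tau_*\big)\,\frac{\big(A(\xi-\eta)\cdot A\omega\big)^2}{|A\omega|^2}.
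\]
We now undo the freezing. We use the Lipschitz property of $\ln(-\gamma_\rho)$, the bound $|z|^2|\gamma_\rho|\le C\gamma$, and the relations $b_*\le b(\xi)+C\epsilon$ and $A\omega/|A\omega|=Y(x)+O(\epsilon)$. This gives
\begin{equation}\label{pair}
\Sigma(I,J)\le-2\int_I\int_Jb(x)\,\gamma_\rho\,(z\cdot Y(x))^2\,j(\xi)j(\eta)+C\,\mathrm{Err}(I,J).
\end{equation}

The first term on the right of \eqref{pair} is nonnegative for every pair of chords. By \eqref{fub}, its integral over the pairs with $b_I+b_J>0$ is therefore at most the main term in \eqref{one}.

It remains to integrate $\mathrm{Err}$ over these pairs. By symmetry it is enough to consider its first half. For $\xi\in\bar I$ let
\[
h_I(\xi)=\int_{\{J:\ b_I+b_J>0\}}d\nu_g(J)\int_J\epsilon_I\,\hat\Gamma(\xi,\eta).
\]
By \eqref{fub}, the relation $\Gamma\asymp\cG$ and Lemma \ref{L2}(iii), we have $h_I\le C|I|v+C(1+v)^{1-\sigma}$ on $\bar I$. If an endpoint $\xi$ lies on $\partial'\cQ$, then $b_I=0$, so only chords $J$ with $b_J>0$ count. These lie at distance at least $3\delta_0$ from $\xi$, and hence $h_I(\xi)\le C\int\psi\,d\le C$. Thus \eqref{obs} applies. With \eqref{pairs} and \eqref{pair}, this proves the first inequality in \eqref{one}.

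\medskip
\emph{Step 5 - High chords are short in most directions.}

Let $I(\xi,s,\omega)$ be the chord of level $s<v(\xi)$ through $\xi$ in the direction $\omega$. For $\delta\le1$, let $E\subset S$ be the set of directions for which $|I(\xi,s,\omega)|>2\delta$.

For each $\omega\in E$ we have $v>s$ on one of the two segments from $\xi$ to $\xi\pm\delta\omega$. These segments fill a set of $k$-dimensional measure at least $c\delta^k|E|$. Here $k=N$ in an interior chart. In a boundary chart $k=N-1$, and the set lies in a level surface of $d$. Lemma \ref{L2}(ii) gives $|E|\le C\delta^{-N}/s$ in both cases.

Choosing $\delta=s^{-\sigma}$ we get $\int_S|I(\xi,s,\omega)|\,d\omega\le Cs^{-\sigma}$. Therefore
\begin{align*}
\int_S\int|I|\Big(\int_Iv\Big)d\nu_f\,d\omega
&=\int_\cQ v(\xi)\int_{s_0<s<v(\xi)}\int_S|I(\xi,s,\omega)|\,d\omega\,df(s)\,d\xi\\
&\le C\int_\Omega v\tilde f(v).
\end{align*}
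The same holds for $u$. This is the second inequality in \eqref{one}, and the proof is complete.
\end{proof}

For the next two proofs we introduce
\begin{gather*}
D_f(s)=F(s)-\frac{sf(s)}{p+1},\qquad D_g(s)=G(s)-\frac{sg(s)}{q+1},\\
V=(3+v)^{p+1},\qquad U=(3+u)^{q+1},\qquad T^N=\max\{\|U\|_\infty,\|V\|_\infty\}.
\end{gather*}
By \eqref{hyp}, Theorem \ref{T1} reads
\begin{equation}\label{PD}
\int_\Omega\big(D_f(v)+D_g(u)\big)\le C\cR .
\end{equation}
In both proofs we suppose that $T\to\infty$ along a sequence of solutions, whose index we omit. The hypotheses are symmetric, so we may assume that $U(x_0)=T^N$ at some point $x_0$ depending on the solution.

\begin{proof}[Proof of Theorem \ref{T2}]
By $H_3)$, $D_f(s)\ge c\,sf(s)-C$ and $D_g(s)\ge c\,sg(s)-C$. Since $\tilde f=o(f)$ and $\tilde g=o(g)$, inequality \eqref{PD} gives $\int vf(v)\le C$.

Integrating $H_3)$ we find $f(s)=o(s^p)$. Hence $\|f(v)\|_{(p+1)/p}\le C$ and $\|f(v)\|_\infty=o(T^{Np/(p+1)})$. Split the Green representation of $u(x_0)$ at distance $\rho$ from $x_0$. H\"older's inequality and \eqref{hyp} give
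\[
T^{\frac N{q+1}}-3=u(x_0)\le C\rho^2\|f(v)\|_\infty+C\rho^{-\frac N{q+1}} .
\]
Take $\rho=K/T$ and note that $\frac{Np}{p+1}-2=\frac N{q+1}$. Letting $T\to\infty$ we obtain $1\le CK^{-N/(q+1)}$, which is false for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put
\[
\alpha'=\frac\alpha{p+1},\qquad\beta'=\frac\beta{q+1},\qquad\kappa=\frac N2(\alpha'+\beta')>0,\qquad L=\ln T .
\]
By $H_3')$, as $v\to\infty$ and $u\to\infty$ respectively,
\begin{equation}\label{D}
D_f(v)=(\alpha'+o(1))\frac{vf(v)}{\ln V},\qquad D_g(u)=(\beta'+o(1))\frac{ug(u)}{\ln U}.
\end{equation}

\medskip
\emph{Step 1 - Points of very different heights interact weakly.}

Fix $\eps\in(0,\frac12)$. We claim that for every $x\in\Omega$
\begin{equation}\label{bal}
\int_{\{y:\ U(y)\le V(x)^{1-\eps}\}}\cG(x,y)g(u(y))\,dy\le C_\eps(1+v(x))^{1-\eps/2}.
\end{equation}
Let $W=V(x)^{1-\eps}$, $r=r_0W^{-1/N}$ and $\delta>0$. By \eqref{asy}, the points $y$ with $|z|\le r$ contribute at most
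\[
Cr^2W^{\frac q{q+1}+\delta}=CW^{\frac1{p+1}+\delta}.
\]
On \eqref{hyp} we have $\frac{2(q+1)}{pq-1}=\frac N{p+1}$. So Lemma \ref{L2}(i), with $(p_0,q_0)$ close to $(p,q)$, gives the same bound for the points with $|z|>r$. Taking $\delta$ small proves \eqref{bal}.

\medskip
\emph{Step 2 - A logarithmic energy bound.}

Let $d\pi=\cG(x,y)f(v(x))g(u(y))\,dx\,dy$ and
\[
Z_1=\int_\Omega\frac{vf(v)}{\ln V}=\iint\frac{d\pi}{\ln V(x)},\qquad
Z_2=\int_\Omega\frac{ug(u)}{\ln U}=\iint\frac{d\pi}{\ln U(y)} .
\]
Consider the set where $\ln U(y)\le(1-\eps)\ln V(x)$ or $\ln V(x)\le(1-\eps)\ln U(y)$. By \eqref{bal} and its symmetric version, its $\pi$-measure is at most
\[
C_\eps\int_\Omega\big((1+v)^{1-\eps/2}f(v)+(1+u)^{1-\eps/2}g(u)\big)\le\eps(Z_1+Z_2)+C_\eps .
\]
Since $\ln U,\ln V\ge1$, it follows that
\[
|Z_1-Z_2|\le2\eps(Z_1+Z_2)+C_\eps .
\]

Integration by parts and \eqref{asy} give $\tilde f(t)\le C(1+t)^{p-c}$ and $\tilde g(t)\le C(1+t)^{q-c}$ for some $c>0$. So \eqref{PD} and \eqref{D} imply
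\[
\alpha'Z_1+\beta'Z_2\le\eps(Z_1+Z_2)+C_\eps .
\]
Because $\alpha'+\beta'>0$, for small $\eps$ the last two inequalities give $Z_1+Z_2\le C$. Since $\ln U,\ln V\le NL$, we conclude that
\begin{equation}\label{en}
\int_\Omega\big(vf(v)+ug(u)\big)\le CL .
\end{equation}

\medskip
\emph{Step 3 - An annulus that carries almost no energy.}

Extend all integrands by zero outside $\Omega$. With the annuli $A_j$ centred at $x_0$, put
\[
E_j=\int_{A_j}\big(vf(v)+ug(u)\big),\qquad\frac1{\bar q}=\frac1{q+1}+\frac1N,\qquad\frac1{\bar p}=\frac1{p+1}+\frac1N .
\]
By \eqref{hyp}, $\frac1{\bar p}+\frac1{\bar q}=1$. Fix $\eps\in(0,\frac14)$, to be chosen in Step 5, and let $K\ge1$ be arbitrary. We claim that for large $T$ there is $j_0$ with $T^{-1}\le2^{j_0}\le T^{-1+\eps}$ such that, on $A=A_{j_0}$,
\begin{equation}\label{neck}
E_{j_0}+\|u\|_{L^{q+1}(A)}+\|\nabla u\|_{L^{\bar q}(A)}+\|v\|_{L^{p+1}(A)}+\|\nabla v\|_{L^{\bar p}(A)}\le L^{-K}.
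\end{equation}

Let $\theta>0$ be small and fixed. Where $v>T^\theta$ we have $\ln v\asymp L$, so $f(v)=v^pL^{-\alpha+o(1)}$. Hence
\[
\big\|f(v)\mathbf 1_{\{v>T^\theta\}}\big\|_{L^{(p+1)/p}(A_i)}\le L^{-\alpha'+o(1)}E_i^{\frac p{p+1}} .
\]
The remaining part of $f(v)$ is at most $T^{(p+1)\theta}$, so it contributes at most $CT^{(p+1)\theta}$ to $u$ and to $|\nabla u|$. By \eqref{G} and \eqref{HLS}, for $2^j\le T^{-1/2}$ and $\theta$ small,
\begin{equation}\label{it1}
\|u\|_{L^{q+1}(A_j)}+\|\nabla u\|_{L^{\bar q}(A_j)}\le L^{-\alpha'+o(1)}\sum_i2^{-c|i-j|}E_i^{\frac p{p+1}}+T^{-c}.
\end{equation}
Splitting at $u=T^\theta$ we also get
\begin{equation}\label{it2}
\int_{A_j}ug(u)\le L^{-\beta+o(1)}\|u\|_{L^{q+1}(A_j)}^{q+1}+T^{-c}.
\end{equation}

Let $\vartheta_0=\frac13\min\{\kappa,1\}$ and $\lambda=\lfloor L^{\vartheta_0}\rfloor$. The indices with $T^{-1}\le2^j\le T^{-1+\eps}$ contain at least $c\eps L^{1-\vartheta_0}$ disjoint blocks of $2\lambda+1$ consecutive integers. By \eqref{en}, one of these blocks, with centre $j_0$, has total energy at most $C_\eps L^{\vartheta_0}$. So for large $T$,
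\[
E_j\le L^{\kappa-\vartheta_0}\qquad\text{for }|j-j_0|\le\lambda .
\]

Now suppose that $E_j\le L^{\kappa-\vartheta}$ for $|j-j_0|\le2^{-n}\lambda$, with $n\ge0$ and $\vartheta>0$ fixed. Let $|j-j_0|\le2^{-n-1}\lambda$. By \eqref{en}, the terms of \eqref{it1} with $|i-j_0|>2^{-n}\lambda$ have a sum smaller than any negative power of $L$. Put
\[
m=\frac{p(q+1)}{p+1}=1+\frac{2(q+1)}N .
\]
Then \eqref{it1} and \eqref{it2} give
\[
\int_{A_j}ug(u)\le L^{-(q+1)(\alpha'+\beta')+m(\kappa-\vartheta)+o(1)}=L^{\kappa-m\vartheta+o(1)},
\]
because $(m-1)\kappa=(q+1)(\alpha'+\beta')$. The symmetric estimate holds for $vf(v)$, with $1+\frac{2(p+1)}N$ in place of $m$. Both exponents exceed $1+\frac2N$. Hence, for large $T$,
\[
E_j\le L^{\kappa-(1+2/N)\vartheta}\qquad\text{for }|j-j_0|\le2^{-n-1}\lambda .
\]
After a number of steps that does not depend on $T$, the exponent is as negative as we wish. One more application of \eqref{it1} and its symmetric version gives \eqref{neck}.

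\medskip
\emph{Step 4 - A local Pohozaev inequality.}

Let $r=2^{j_0}$. Take $\zeta\in C_c^\infty(B(x_0,2r))$ with $0\le\zeta\le1$, $\ \zeta=1$ on $B(x_0,r)$, and $|\nabla\zeta|\le C/r$.

If $B(x_0,2r)$ does not meet $\partial\Omega$, put $y_0=x_0$. Otherwise pick $x_1\in\partial\Omega\cap B(x_0,2r)$ and put $y_0=x_1+r\nu(x_1)$. For $x\in\partial\Omega\cap B(x_0,2r)$ and large $T$ we then have
\[
(x-y_0)\cdot\nu(x)\le Cr^2-r(1-Cr)<0 .
\]
So the boundary term in \eqref{poh} is nonpositive for $X=\zeta(x)(x-y_0)$. This gives
\[
\int_\Omega\zeta\big(NF(v)+NG(u)-(N-2)\nabla u\cdot\nabla v\big)\le C\int_A\big(F(v)+G(u)+|\nabla u||\nabla v|\big).
\]
The right side is at most $CL^{-K}$, by \eqref{neck} and the bounds $F(s)\le Csf(s)+C$, $G(s)\le Csg(s)+C$.

Next test the two equations with $\zeta v$ and $\zeta u$. Since $\|\nabla\zeta\|_N\le C$, H\"older's inequality and \eqref{neck} show that $\int\zeta vf(v)$ and $\int\zeta ug(u)$ both differ from $\int\zeta\nabla u\cdot\nabla v$ by at most $CL^{-K}$. Using \eqref{hyp}, we obtain
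\begin{equation}\label{loc}
\Big|\int_\Omega\zeta\big(vf(v)-ug(u)\big)\Big|\le CL^{-K},\qquad
\int_\Omega\zeta\big(D_f(v)+D_g(u)\big)\le CL^{-K}.
\end{equation}

\medskip
\emph{Step 5 - Conclusion.}

Since $r\le T^{-1+\eps}$, the part of $B(x_0,2r)$ where $V\le T^{N(1-2\eps)}$ contributes at most $T^{-N\eps+o(1)}$ to the integrals of $vf(v)$ and $F(v)$. On the remaining part, $(1-2\eps)NL\le\ln V\le NL$. The same holds for $u$ and $U$. By \eqref{D} and the first inequality in \eqref{loc},
\[
\int_\Omega\zeta\big(D_f(v)+D_g(u)\big)\ge\frac{\alpha'+\beta'-C_1\eps}{NL}\int_\Omega\zeta\,ug(u)-CL^{-K},
\]
where $C_1$ depends only on $\alpha'$ and $\beta'$. Fix $\eps$ with $C_1\eps\le\frac12(\alpha'+\beta')$. The second inequality in \eqref{loc} then gives
\begin{equation}\label{up}
\int_{B(x_0,r)}ug(u)\le CL^{1-K}.
\end{equation}

For a lower bound we estimate, as in \cite{CP,DP}, the size of the region where $u$ is comparable to its maximum. Put $M=T^{N/(q+1)}$. The extension of $u$ by zero satisfies $u\le M$ and
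\[
-\Delta u\le\|f(v)\|_\infty\le L^{|\alpha|+1}T^2M\qquad\text{in }\R^N .
\]
Let $\rho=L^{-|\alpha|-1}T^{-1}$, so that $\rho\le r$. By the mean value inequality, the average of $u$ on $B(x_0,\rho)$ is at least $u(x_0)-o(M)\ge M/2$. Hence $u\ge M/4$ on at least a quarter of this ball. By \eqref{asy},
\[
\int_{B(x_0,r)}ug(u)\ge c\rho^NT^NL^{-|\beta|-1}=cL^{-N(|\alpha|+1)-|\beta|-1}.
\]
This contradicts \eqref{up} if $K$ is chosen large enough.
\end{proof}

\begin{example}
Let $\Omega$ be any bounded smooth domain, let $(p,q)$ satisfy \eqref{hyp}, and let $\frac\alpha{p+1}+\frac\beta{q+1}>0$. Then the positive solutions of \eqref{model} form a nonempty set that is bounded in $L^\infty(\Omega)$.

Indeed, $f(s)=s^p/\ln^\alpha(e+s)$ is increasing for large $s$, and integration by parts gives
\[
F(s)=\frac{sf(s)}{p+1}\Big(1+\frac{\alpha+o(1)}{(p+1)\ln s}\Big).
\]
The same holds for $g$. So $H_1)$ and $H_3')$ are satisfied. Moreover $H_0)$ holds, because $pq>1$ on \eqref{hyp}.

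Taking $p=1$ and $\alpha=0$, we obtain an a priori bound for the positive solutions of the Navier problem
\[
\Delta^2u=\frac{u^{\frac{N+4}{N-4}}}{\ln^\beta(e+u)}\quad\text{in }\Omega,\qquad u=\Delta u=0\quad\text{on }\partial\Omega,
\]
for all $N\ge5$ and every $\beta>0$.
\end{example}

\section{Proof of Theorem \ref{T4}}

We use Krasnoselskii's theorem in the following form; see \cite{FLN} and \cite[Theorem 4.1]{DP}. Let $\mathcal C$ be a cone in a Banach space, and let $H:[0,1]\times\mathcal C\to\mathcal C$ be continuous and compact, with $H(0,0)=0$. Suppose that, for some $0<r<R$,
\begin{itemize}
\item[a)] $u\ne sH(0,u)$ for $s\in[0,1]$ and $\|u\|=r$;
\item[b)] $u\ne H(t,u)$ for $t\in[0,1]$ and $\|u\|=R$;
\item[c)] $u\ne H(1,u)$ for $\|u\|\le R$.
\end{itemize}
Then $H(0,\cdot)$ has a fixed point with $r<\|u\|<R$.

\begin{proof}[Proof of Theorem \ref{T4}]
For $\lambda\ge0$, the pair $(f+\lambda,g)$ satisfies $H_2)$ with the same constants as $(f,g)$. By Lemma \ref{L2}(ii), if the corresponding system has a solution then $\lambda\int_\Omega d\le C$, with $C$ independent of $\lambda$. So there is $\lambda_0>0$ for which it has no solution.

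Let $\mathcal C$ be the cone of nonnegative functions in $C(\overline\Omega)$, and let $\cG[\cdot]$ denote the Green operator. Define
\[
H(t,u)=\cG\big[f\big(\cG[g(u)]\big)+t\lambda_0\big].
\]
This map is continuous and compact, and $H(0,0)=0$ by $H_0)$. If $u=H(t,u)$, then $u$ and $v=\cG[g(u)]$ solve \eqref{P} with $f+t\lambda_0$ in place of $f$.

Condition c) follows from the choice of $\lambda_0$. The pairs $(f+t\lambda_0,g)$ satisfy the hypotheses of Theorem \ref{T2} or Theorem \ref{T3} uniformly for $t\in[0,1]$. By Remark \ref{R2}, condition b) holds for large $R$. Finally, $H_0)$ gives $\|H(0,u)\|_\infty\le C\|u\|_\infty^{p_1q_1}$ when $\|u\|_\infty$ is small, so a) holds for small $r$.

We obtain a solution of \eqref{P} with $u\not\equiv0$. Since $f(0)=0$, also $v\not\equiv0$. Both functions are positive in $\Omega$ by the strong maximum principle.
\end{proof}

\end{document}
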